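\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\kb}{\overline{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
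\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Values of multiple Lambert series]{On algebraic relations among values of multiple Lambert series in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiple Lambert series of the Carlitz module, which are the function field counterparts of the $q$-analogues of multizeta values. We prove that every algebraic relation among their values at an algebraic point is an identity of functions, even when periods of $t$-motives are allowed as coefficients. It follows that all these values are transcendental, among them the analogue of the Erd\H{o}s--Borwein constant, and that the analogues of the odd $q$-zeta values are algebraically independent up to Frobenius. The same lifting theorem is obtained for the multiple Eisenstein series of rank two.
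\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiple Lambert series in positive characteristic}
Throughout, $A=\Fq[\theta]$ is a polynomial ring over a finite field of characteristic $p$, and $A_+$ is its set of monic elements. We put $k=\Fq(\theta)$ and $k_\infty=\Fq((1/\theta))$, and we write $\kb$ for the algebraic closure of $k$ in the completed algebraic closure $\Ci$ of $k_\infty$. The Carlitz module $a\mapsto C_a$ is determined by $C_\theta(x)=\theta x+x^q$. Its exponential $\exp_C$ has kernel $\tilde{\pi}A$. On the Drinfeld upper half-plane $\Omega:=\Ci\setminus k_\infty$ we consider the function
\[
 x(z):=\exp_C(\tilde{\pi}z),
\]
whose reciprocal is the usual parameter at infinity. The set $x(\Omega)$ contains every $x\in\Ci$ with $|x|>q^{1/(q-1)}$.

An \emph{index} is a tuple $\fs=(s_1,\dots,s_r)\in\mathbb{Z}_{>0}^r$ with $r\geq1$. It has depth $r$ and weight $\wt(\fs):=s_1+\dots+s_r$. Thakur's multizeta value (MZV) \cite{Th04} and the \emph{multiple Lambert series} attached to $\fs$ are
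\begin{equation}\label{Eq:Def}
 \zeta_A(\fs):=\sum\frac{1}{a_1^{s_1}\cdots a_r^{s_r}},\qquad
 \cL(\fs;x):=\sum\frac{1}{C_{a_1}(x)^{s_1}\cdots C_{a_r}(x)^{s_r}}.
\end{equation}
Both sums run over $a_1,\dots,a_r\in A_+$ with $\deg a_1>\dots>\deg a_r$. The second one converges for $x\in x(\Omega)$, and $\cL_\fs(z):=\cL(\fs;x(z))$ is a rigid analytic function on $\Omega$. The polynomial $C_a(x)$ plays the role of $x^n-1$, so the multiple Lambert series correspond to the $q$-analogues of real multizeta values.

These series occur in two places in the literature. Up to the factor $x^{\wt(\fs)}$, they are the $u$-multiple zeta values of Tsui \cite{Ts26}, who showed that they are rigid analytic and obey Thakur's sum-shuffle relations. They also make up the expansions at infinity of the multiple Eisenstein series of rank two, introduced by H.-J.~Chen \cite{Ch17} in depth two and by T.-W.~Chang, S.-Y.~Chen, Huang and Tsui \cite{CCHT25} in general. Relations among the latter, as functions, are studied in \cite{CCHT26a,CCHT26b}.

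The transcendence theory of MZVs is well developed. They are transcendental by \cite{Y91} and \cite{C14}, the algebraic relations in depth one were determined by Chang and Yu \cite{CY07}, and a basis in each weight was found in \cite{CCM23} and \cite{IKLNP24}. All of this rests on the link between MZVs and $t$-motives over $\kb$.

Much less is known about the values $\cL(\fs;x)$ at algebraic points $x$. Let $\theta+g(z)\tau+\Delta(z)\tau^2$ be the Drinfeld module of the lattice $\tilde{\pi}(Az+A)$. If $q-1$ divides $s$, then $\cL_s$ is a polynomial in the modular forms $g$ and $\Delta$ (see \cite{Ge88}). In this modular case, Ably, Denis and Recher proved an analogue of the Mahler--Manin conjecture.

\begin{thm}[\cite{ADR99}]\label{Thm:ADR}
The expansion of $g^{q+1}/\Delta$ in powers of $1/x$ takes a transcendental value at every non-zero algebraic point of its disc of convergence.
\end{thm}

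Thus, at such a point, at least one of $\cL(q-1;x)$ and $\cL(q^2-1;x)$ is transcendental. We know of no transcendence result for the series that are not modular, not even for $\sum_{a\in A_+}1/C_a(x)$ when $q>2$. The purpose of this paper is to settle the problem of algebraic independence for all indices and at every algebraic point.

\subsection{Statement of the main theorem}
We first describe the coefficients that will be allowed. For $f=\sum_j\xi_jt^j\in\Ci[[t]]$ and $i\in\mathbb{Z}$, put $f^{(i)}:=\sum_j\xi_j^{q^i}t^j$. Let $\mathcal{E}$ be the ring of entire series in $\kb[[t]]$ whose coefficients generate a finite extension of $k_\infty$. By a \emph{period pair} we mean matrices $\Phi\in\Mat_n(\kb[t])$ and $\Psi\in\Mat_n(\mathcal{E})$, of any size $n$, such that
\begin{equation}\label{Eq:Period_Pair}
 \Psi^{(-1)}=\Phi\Psi,\qquad \det\Psi\neq0,\qquad \det\Phi\in\kb^\times(t-\theta)^{j}\ \text{ for some }j\geq0.
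\end{equation}
Let $\cP\subset\Ci$ be the algebraic closure of the field generated over $\kb$ by the entries of $\Psi(\theta)$ for all period pairs. It contains the periods of all rigid analytically trivial dual $t$-motives over $\kb$ (see \cite{ABP04,P08}). In particular, it contains $\tilde{\pi}$ and, by \cite{AT09}, all MZVs.

Our main result, proved below as Theorem~\ref{Thm:Main}, is the following.

\begin{thm}\label{Thm:Main_Intro}
Let $x_0\in\kb\cap x(\Omega)$, let $\fs_1,\dots,\fs_n$ be indices, and let $Q\in\cP[T_1,\dots,T_n]$. If
\[
 Q\bigl(\cL(\fs_1;x_0),\dots,\cL(\fs_n;x_0)\bigr)=0,
\]
then $Q(\cL_{\fs_1},\dots,\cL_{\fs_n})$ vanishes identically on $\Omega$.
\end{thm}

There are no exceptional points, and the ideal of relations does not depend on $x_0$. We obtain the following explicit consequences (Corollaries~\ref{Cor:Transcendence} and~\ref{Cor:Depth_One}). The last one is the counterpart of the theorem of Chang and Yu, and it strengthens Theorem~\ref{Thm:ADR}.

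\begin{cor}\label{Cor:Intro}
Let $x_0\in\kb\cap x(\Omega)$.
\begin{enumerate}
\item For every index $\fs$, the value $\cL(\fs;x_0)$ is transcendental over $\cP$.
\item The number $1$ and the values $\cL(\fs;x_0)$, where $\fs$ runs over all indices with entries at most $q$, are linearly independent over $\cP$.
\item The values
\[
 \cL(q-1;x_0),\quad \cL(q^2-1;x_0),\quad \cL(s;x_0)\quad\bigl(p\nmid s,\ (q-1)\nmid s\bigr)
\]
are algebraically independent over $\cP$. Every value of depth one is a polynomial in them over $k$.
\end{enumerate}
\end{cor}

Since $\cP$ contains $\tilde{\pi}$ and the MZVs, Theorem~\ref{Thm:Main_Intro} also applies to the multiple Eisenstein series of rank two. If $x(z_0)$ is algebraic, then their values at $z_0$ are transcendental and satisfy only the relations that hold on all of $\Omega$ (Corollary~\ref{Cor:Eisenstein}).

Let us compare this with the classical situation. Erd\H{o}s \cite{E48} proved that $\sum_{n\geq1}1/(2^n-1)$ is irrational, and the transcendence of this Erd\H{o}s--Borwein constant is a long-standing problem. It is the case $s=1$, $y=1/2$ of the $q$-zeta values $\sum_{n\geq1}n^{s-1}y^n/(1-y^n)$. For even $s$ these are quasi-modular, and Nesterenko's theorem \cite{N96} determines their relations at algebraic points $y$. For odd $s$ one has irrationality and linear independence results such as \cite{KRZ06}, but to our knowledge no transcendence result. Corollary~\ref{Cor:Intro} answers the corresponding questions over $\Fq[\theta]$.

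The proof runs as follows. The power sums $\sum_{\deg a=d}C_a(x)^{-s}$ are the values of fixed polynomials along an orbit of a rational self-map of affine $3$-space, which covers a polynomial self-map of the plane. The plane map has only one periodic curve. This forces the poles of a rational solution of a first order difference equation to lie on one infinite chain of curves, and a comparison of orders along the chain removes them. We deduce that the truncations of the series \eqref{Eq:Def} satisfy the same relations at every algebraic point. A transcendence criterion then carries this over to the limits.

Several of the tools have well-known models. The criterion uses an auxiliary polynomial and Liouville's inequality in the manner of Mahler \cite{M29}, whose method was applied to Carlitz logarithms by Denis \cite{D06}. The reduction of nested sums to first order equations is as in Karr \cite{K81}. Following poles along an orbit goes back at least to Abramov \cite{Ab71}; for MZVs, orders at the points $\theta^{q^i}$ are used to prove linear independence in \cite{C14} and \cite{CH21}. We prove the versions that we need.

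The paper is arranged as follows. After fixing notation in \S\ref{Sec:Notations}, we derive the recursion for power sums in \S\ref{Sec:Recursion} and study the plane map in \S\ref{Sec:Plane}. Iterated sums are put in a normal form in \S\ref{Sec:Sums}. The transcendence criterion occupies \S\ref{Sec:Criterion}, and its hypotheses are checked for periods in \S\ref{Sec:Periods}. The main theorem and its applications are proved in \S\ref{Sec:Main}.

\section{Preliminaries}

\subsection{Notations}\label{Sec:Notations}
We keep the notation of the introduction and add the following.
\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$|\cdot|=$] the absolute value of $\Ci$, with $|\theta|=q$.
\item[$|z|_{\mathrm{i}}=$] the distance from $z\in\Omega$ to $k_\infty$.
\item[$A_{d+}=$] $\{a\in A_+\mid\deg a=d\}$.
\item[$\tau=$] the map $T\mapsto T^q$; we view $\Fq$-linear polynomials as elements of $\Ci[\tau]$.
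\item[$\mathcal{O}(\Omega)=$] the ring of rigid analytic functions on $\Omega$. It is a domain, since $\Omega$ is smooth and connected.
\item[$\cW^n=$] the span of the products of $n$ elements of a subspace $\cW$ of an algebra.
\item[$\cS_m=$] the ring of $\kb$-valued sequences $(y_d)$ indexed by $d\in m\mathbb{Z}_{\geq0}$, where sequences that agree for large $d$ are identified.
\end{itemize}

For $a\in A_+$ we have $1/C_a(x(z))=\tilde{\pi}^{-1}\sum_{a'\in A}(az+a')^{-1}$. Hence
\begin{equation}\label{Eq:Bound}
 |C_a(x(z))|\geq|\tilde{\pi}|\,|a|\,|z|_{\mathrm{i}}.
\end{equation}
In particular, $\cL_\fs$ converges uniformly on every affinoid subdomain of $\Omega$.

For a finite extension $K$ of $k$ and $\mathbf{y}=(y_1,\dots,y_n)\in K^n$, we define the height
\[
 h(\mathbf{y}):=\sum_v\max\{0,-\ord_vy_1,\dots,-\ord_vy_n\}\deg v,
\]
where $v$ runs over the places of $K$. The height $h(Q)$ of a polynomial is that of its tuple of coefficients. We have $h(\mathbf{y})\leq\sum_ih(y_i)$ and, for $y\in K^\times$,
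\begin{equation}\label{Eq:Height}
 h(Q(\mathbf{y}))\leq(\deg Q)\,h(\mathbf{y})+h(Q),\qquad h(1/y)=h(y),\qquad \log_q|y|\geq-h(y).
\end{equation}

\subsection{A recursion for power sums}\label{Sec:Recursion}
Let $z\in\Omega$ and $x=x(z)$. For $d\geq0$, let $V_d:=\{C_a(x)\mid\deg a<d\}$, which is an $\Fq$-vector space of dimension $d$. Put
\[
 e_d(T):=T\prod_{0\neq v\in V_d}\Bigl(1-\frac{T}{v}\Bigr)=\sum_{i\geq0}\alpha_{i,d}T^{q^i},\qquad
 \ep_d:=\frac{1}{e_d(C_{\theta^d}(x))}.
\]
Comparing kernels and taking a logarithmic derivative, we get
\begin{equation}\label{Eq:e_d}
 e_{d+1}=(1-\ep_d^{q-1}\tau)e_d,\qquad
 \sum_{a\in A_{d+}}\frac{1}{C_a(x)-T}=\frac{\ep_d}{1-\ep_de_d(T)}.
\end{equation}
The polynomial $e_{d+1}C_\theta$ has $\tau$-degree $d+2$ and vanishes on $V_d$. Therefore
\begin{equation}\label{Eq:psi}
 e_{d+1}C_\theta=\psi_de_d\quad\text{with}\quad\psi_d=\theta+b_d\tau+c_d\tau^2,\quad c_d\neq0.
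\end{equation}
We set $P_d:=(\ep_d,b_d,c_d)\in k(x)^3$.

Let $\cA:=\kb[\ep,b,c]$ be a polynomial ring, and put $D:=c+b\ep^{q^2-q}+\theta\ep^{q^2-1}$. We define a $\kb$-algebra homomorphism $\sigma:\cA\to\cA[1/D]$ by
\begin{equation}\label{Eq:sigma}
 \sigma\ep=\frac{\ep^{q^2}}{D},\qquad
 \sigma b=b+\theta\ep^{q-1}-\theta^q(\sigma\ep)^{q-1},\qquad
 \sigma c=\frac{c^q}{D^{q-1}}.
\end{equation}

\begin{lem}\label{Lem:Recursion}
The following hold for all $z\in\Omega$.
\begin{enumerate}
\item We have $P_0=(x^{-1},\,1-\theta^qx^{1-q},\,-x^{1-q})$ and $D(P_d)\neq0$. Moreover, $F(P_{d+1})=(\sigma F)(P_d)$ for all $F\in\cA$.
\item For $s\geq1$ there is $G_s\in\ep\cA$, independent of $z$ and $d$, such that
\[
 \sum_{a\in A_{d+}}C_a(x)^{-s}=G_s(P_d).
\]
Only powers $\ep^j$ with $j\equiv s \pmod{q-1}$ occur in $G_s$, and $G_s=\ep^s$ for $s\leq q$.
\item The coordinates of $P_d$ lie in $\mathcal{O}(\Omega)$, and $P_d\to(0,g,\Delta)$ uniformly on affinoid subdomains. For each $z$ there is $\gamma>0$ with $\log_q|\ep_d|\leq-\gamma q^{2d}$ for large $d$.
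\item If $F\in\cA$ and $\sigma F\in\cA$, then $F(P_0)=(\sigma F)(0,1,0)$. In particular, $F(P_0)$ is an element of $\kb$ that does not depend on $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The value of $P_0$ comes from $\psi_0=(1-x^{1-q}\tau)(\theta+\tau)$. Evaluating \eqref{Eq:psi} at $C_{\theta^d}(x)$ gives $1/\ep_{d+1}=\psi_d(1/\ep_d)=D(P_d)/\ep_d^{q^2}$. Computing $e_{d+2}C_\theta$ in two ways and cancelling $e_d$, we find
\[
 (1-\ep_{d+1}^{q-1}\tau)\psi_d=\psi_{d+1}(1-\ep_d^{q-1}\tau).
\]
The coefficients of $\tau$ and $\tau^3$ give the formulas for $b_{d+1}$ and $c_{d+1}$.

(2) Put $\alpha_{-1,d}=0$. By \eqref{Eq:e_d} and \eqref{Eq:psi}, for $i\geq1$ we have
\begin{equation}\label{Eq:alpha}
\begin{aligned}
 \alpha_{i,d+1}&=\alpha_{i,d}-\ep_d^{q-1}\alpha_{i-1,d}^q,\\
 \theta^{q^i}\alpha_{i,d+1}+\alpha_{i-1,d+1}&=\theta\alpha_{i,d}+b_d\alpha_{i-1,d}^q+c_d\alpha_{i-2,d}^{q^2}.
\end{aligned}
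\end{equation}
Since $\theta^{q^i}\neq\theta$, induction on $i$ shows that $\alpha_{i,d}$ is the value at $P_d$ of a fixed element of $k[\ep^{q-1},b,c]$. By \eqref{Eq:e_d}, the power sum is the coefficient of $T^{s-1}$ in $\sum_{j\geq1}\ep_d^je_d(T)^{j-1}$. All the assertions follow.

(3) We have $\ep_d=\sum_{a\in A_{d+}}1/C_a(x)$, so $\ep_d\to0$ uniformly on affinoids by \eqref{Eq:Bound}. By \eqref{Eq:alpha}, the functions $\alpha_{i,d}$, $b_d$ and $c_d$ are rigid analytic and converge uniformly on affinoids. The limit $e_\infty$ of $e_d$ is entire with kernel $\bigcup_dV_d$, so $e_\infty\circ\exp_C$ is the exponential of $\tilde{\pi}(Az+A)$. Thus \eqref{Eq:psi} gives $\psi_d\to\theta+g\tau+\Delta\tau^2$. As $\Delta(z)\neq0$, we have $|\ep_{d+1}|=|\ep_d|^{q^2}/|\Delta(z)|$ for large $d$. Together with $\ep_d\to0$, this gives the estimate.

(4) Let $T$ be a variable, and substitute
\[
 (\ep,b,c)=\bigl(T,\ 1,\ xT^{q^2}-T^{q^2-q}-\theta T^{q^2-1}\bigr)
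\]
in the identity $F(\sigma\ep,\sigma b,\sigma c)=\sigma F$. Then $D=xT^{q^2}$ and
\[
 (\sigma\ep,\sigma b,\sigma c)=\bigl(x^{-1},\ 1+\theta T^{q-1}-\theta^qx^{1-q},\ x^{1-q}(xT^q-1-\theta T^{q-1})^q\bigr).
\]
Both sides of the identity become polynomials in $T$, and we set $T=0$.
\end{proof}

\subsection{Periodic curves and difference equations}\label{Sec:Plane}
Put $X:=D/\ep^{q^2-1}$, $Y:=c/\ep^{q^2-1}$ and $W:=X^{q-1}Y$. Then
\begin{equation}\label{Eq:Change}
 b=(X-Y-\theta)\ep^{q-1},\qquad c=Y\ep^{q^2-1},
\end{equation}
so $\cA[\ep^{-1}]=\kb[\ep^{\pm1},X,Y]$. In these coordinates, \eqref{Eq:sigma} reads
\begin{equation}\label{Eq:Plane}
 \sigma\ep=\ep/X,\qquad \sigma X=X^q+W^q-W+\theta-\theta^q,\qquad \sigma Y=W^q.
\end{equation}
Let $\varphi$ be the polynomial self-map $(X,Y)\mapsto(\sigma X,\sigma Y)$ of the affine plane. We write $\varphi^j=(X_j,Y_j)$ for $j\geq0$, and we denote the line $Y=0$ by $\ell$. The following facts are read off from \eqref{Eq:Plane}, over any algebraically closed field containing $k$.
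\begin{itemize}
\item[(a)] We have $\varphi(\ell)=\ell$. For $j\geq1$, the map $\varphi^j$ contracts the line $X=0$ to the point $o_j:=(\theta-\theta^{q^j},0)$. Hence the curves $X_j=0$ $(j\geq0)$ are pairwise disjoint, and none of them contains $o_1$.
\item[(b)] The polynomial $Y_j$ is the product of $Y^{q^j}$ and of positive powers of $X_0,\dots,X_{j-1}$. It divides $Y_{j+1}$, and it has order exactly $q^j$ along $\ell$.
\item[(c)] The map $\varphi$ is a bijection from $\{X\neq0\}$ onto the complement of the irreducible curve $J:=\{(w^q-w+\theta-\theta^q,\,w^q)\}$. Indeed, the image of a point determines $W$ and then $X^q$. The curve $J$ contains $o_1$.
\end{itemize}
By (c), $\sigma$ extends to an endomorphism of $\kb(\ep,X,Y)$.

If $\rho$ is an endomorphism of the coefficient field, a superscript $\rho$ indicates that $\rho$ is applied to the coefficients of a rational function or of the equation of a curve.

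\begin{lem}\label{Lem:Curve}
Let $\mathbb{K}\supset\kb$ be an algebraically closed field with a $\kb$-endomorphism $\rho$, and let $m\geq1$. Let $\Gamma$ be an irreducible curve in the affine plane over $\mathbb{K}$ such that the closure of $\varphi^m(\Gamma)$ is $\Gamma^\rho$. Then $\Gamma=\ell$.
\end{lem}

\begin{proof}
Let $\Xi$ be the set of places $\nu$ of $\mathbb{K}(\Gamma)$ at which $X$ or $Y$ has a pole. It is finite and non-empty. Let $\Xi_0$ be the subset where $\nu(X)=\nu(Y)<0$. Define $\Xi'\supset\Xi_0'$ in the same way for $\Gamma^\rho$. Since $\Gamma^\rho$ is the base change of $\Gamma$ along $\rho$, we have $\#\Xi=\#\Xi'$ and $\#\Xi_0=\#\Xi_0'$.

The map $\varphi^m$ induces a surjection $f$ on places. As $\varphi$ is polynomial, $f^{-1}(\Xi')\subset\Xi$. By counting, $f$ restricts to a bijection $\Xi\to\Xi'$. From \eqref{Eq:Plane} we see that
\begin{equation}\label{Eq:Escape}
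 \nu(W)<\min\{0,\nu(X)\}\quad\Longrightarrow\quad\nu(X_1)=\nu(Y_1)<0.
\end{equation}
The hypothesis holds whenever $\nu(X)=\nu(Y)<0$. By iteration, the conclusion of \eqref{Eq:Escape} therefore implies $\nu(X_j)=\nu(Y_j)<0$ for all $j\geq1$. In particular $f(\Xi_0)\subset\Xi_0'$, and so $f(\Xi_0)=\Xi'_0$.

Suppose that $\nu\in\Xi$ and $\nu(X)\geq0$. If $\nu(W)\geq0$, then $X_m$ and $Y_m$ are regular at $\nu$, which contradicts $f(\nu)\in\Xi'$. If $\nu(W)<0$, then \eqref{Eq:Escape} gives $f(\nu)\in\Xi_0'$ although $\nu\notin\Xi_0$, which contradicts the injectivity of $f$ on $\Xi$.

So $X$ has a pole at every place in $\Xi$. It then has a zero outside $\Xi$, that is, $\Gamma$ meets the line $X=0$. By (a), we get $o_m\in\Gamma^\rho$. The point $o_m$ is fixed by $\rho$, so $o_m\in\Gamma$. In the same way, $o_{jm}\in\Gamma$ implies $o_{(j+1)m}\in\Gamma$. Hence $\Gamma$ contains infinitely many points of $\ell$.
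\end{proof}

For the rest of this subsection, we fix $m\geq1$ and a field $\cF\supset\kb$ with a $\kb$-endomorphism $\rho$. We extend $\rho$ to $\cF(\ep,X,Y)$ by letting it act on $\ep,X,Y$ as $\sigma^m$. Thus $\rho f=f^\rho\circ\varphi^m$ for $f\in\cF(X,Y)$, and
\[
 \rho\ep=\ep/\Pi,\qquad \Pi:=X_0X_1\cdots X_{m-1}.
\]
Curves are taken over an algebraic closure of $\cF$, to which we also extend $\rho$.

\begin{lem}\label{Lem:Ideal}
Let $\fa$ be a non-zero ideal of $\cF[X,Y]$ with $Y_m^N\rho(\fa)\subset\fa$ for some $N\geq0$. Then the greatest common divisor of the elements of $\fa$ divides a power of some $Y_j$.
\end{lem}

\begin{proof}
Let $\mathcal{C}$ be the finite set of irreducible curves in the zero set of $\fa$ on which no $Y_j$ vanishes identically. By (b), it suffices to show that $\mathcal{C}$ is empty.

Let $\Gamma\in\mathcal{C}$. By (b) and (c), $\varphi^m$ is injective where $Y_m\neq0$. So the closure $\Gamma'$ of $\varphi^m(\Gamma)$ is an irreducible curve. By hypothesis, $Q^\rho$ vanishes on $\Gamma'$ for all $Q\in\fa$. Hence $\Gamma'=\Gamma_1^\rho$ for an irreducible curve $\Gamma_1$ in the zero set of $\fa$. Since $Y_j^\rho\circ\varphi^m=Y_{j+m}$, we have $\Gamma_1\in\mathcal{C}$.

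If $\mathcal{C}$ were non-empty, the self-map $\Gamma\mapsto\Gamma_1$ would have a periodic point $\Gamma$, say of period $n$. Lemma~\ref{Lem:Curve}, applied with $\rho^n$ and $mn$, would give $\Gamma=\ell$. But $\ell\notin\mathcal{C}$.
\end{proof}

The next proposition is the main algebraic ingredient of the paper.

\begin{prop}\label{Prop:Difference}
Assume that the fixed field of $\rho$ in $\cF$ is $\kb$. Let $G\in\ep\cA$ and $F\in\cF(\ep,X,Y)$ satisfy
\begin{equation}\label{Eq:Difference}
 \rho F-F=G+\sigma G+\dots+\sigma^{m-1}G.
\end{equation}
Then $F\in\cA$ and $\sigma F-F=G$. If $G=0$, then $F\in\kb$.
\end{prop}

\begin{proof}
Assume first that $F=f\ep^s$ and $G\in\kb[X,Y]\ep^s$, where $f\in\cF(X,Y)$ and $s\in\mathbb{Z}$. Then \eqref{Eq:Difference} takes the form
\begin{equation}\label{Eq:Homogeneous}
 \rho f=\Pi^s(f+f_1),\qquad f_1\in\kb[X,Y][1/\Pi].
\end{equation}

\emph{Step 1: $f$ is a polynomial.} Since $\Pi$ divides $Y_m$, equation \eqref{Eq:Homogeneous} shows that Lemma~\ref{Lem:Ideal} applies to the ideal of all $Q\in\cF[X,Y]$ with $Qf\in\cF[X,Y]$. So each polar curve of $f$ is either $\ell$ or a component of some curve $X_i=0$. All these curves are defined over $\kb$.

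Let $\Gamma$ be a component of $X_i=0$. It does not contain $o_1$, so $\Gamma\neq J$. By (c), some component of $X_{i+1}=0$ is mapped by $\varphi$ onto a dense subset of $\Gamma$. Repeating this, we find a component $\Gamma'$ of $X_{i+m}=0$ with $\varphi^m(\Gamma')$ dense in $\Gamma$. If $f$ has a pole along $\Gamma$, then so does $f^\rho$, and therefore $\rho f$ has a pole along $\Gamma'$. If $i$ is the largest integer for which such a polar curve $\Gamma$ exists, then the right side of \eqref{Eq:Homogeneous} is regular along $\Gamma'$ by (a). This contradiction leaves only $\ell$. If $f$ has a pole of order $n>0$ along $\ell$, then by (a) and (b) the two sides of \eqref{Eq:Homogeneous} have poles of orders $q^mn$ and $n$, which is absurd.

\emph{Step 2: $F\in\cA$.} By Step 1 we may write $F=\sum_iF_i\ep^i$, a finite sum with $F_i\in\cF[b,c]$. We now work in $\cF(b,c)((\ep))$. By \eqref{Eq:sigma}, the element $\rho\ep$ has order $q^{2m}$ there, while $\rho b\equiv b$ and $\rho c\equiv c$ modulo $\ep$. So $\rho$ multiplies orders by $q^{2m}$. The right side of \eqref{Eq:Difference} lies in $\ep\,\kb(b,c)[[\ep]]$. It follows that $F_i=0$ for $i<0$ and that $F_0^\rho=F_0$, whence $F_0\in\kb[b,c]$. Let $i\geq1$, and suppose that $F_j\in\kb[b,c]$ for $j<i$. Then $\rho F\equiv\rho(\sum_{j<i}F_j\ep^j)$ modulo $\ep^{i+1}$, and the latter series has coefficients in $\kb(b,c)$. By \eqref{Eq:Difference}, we get $F_i\in\kb(b,c)\cap\cF[b,c]=\kb[b,c]$. Thus $F\in\cA$.

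If $G=0$ and $F\neq0$, the same applies to $1/F$, and so $F\in\kb$.

\emph{Step 3: the general case.} Expand $F$ and $G$ in $\cF(X,Y)((\ep))$, on which $\rho$ acts term by term. By \eqref{Eq:Change}, each term of $G$ lies in $\ep\cA$. So Steps 1 and 2 apply to each term of $F$. Every term lies in $\cA$, and a term of degree $s\neq0$ vanishes if $G$ has no term of that degree. Hence $F\in\cA$, and $F\in\kb$ if $G=0$.

Finally, $H:=\sigma F-F-G$ satisfies $\sigma^mH=H$ by \eqref{Eq:Difference}. So $H\in\kb$ by the case $G=0$. Since $H\in\ep\,\kb(b,c)[[\ep]]$, we conclude that $H=0$.
\end{proof}

\subsection{Iterated sums}\label{Sec:Sums}
We work in the ring of sequences $(y_d)_{d\geq0}$ of elements of $\mathcal{O}(\Omega)$. It is an $\cA$-algebra through $F\mapsto(F(P_d))_d$. A \emph{word} is a tuple $\bw=(w_1,\dots,w_r)$ of elements of $\ep\cA$. Its iterated sum $I(\bw)$ is the sequence
\[
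 I_d(\bw):=\sum_{d>d_1>\dots>d_r\geq0}w_1(P_{d_1})\cdots w_r(P_{d_r}),\qquad I_d(\emptyset):=1.
\]
For $r\geq1$, we put $\bw':=(w_2,\dots,w_r)$. Then
\begin{equation}\label{Eq:I}
 I_{d+1}(\bw)=I_d(\bw)+w_1(P_d)I_d(\bw').
\end{equation}

Let $\cB_r$ be the $\cA$-module generated by the $I(\bw)$ of length at most $r$, and let $\cB:=\bigcup_r\cB_r$. Splitting a product of two sums according to the relative order of the summation indices, we see that $\cB$ is a ring. By Lemma~\ref{Lem:Recursion}, each $I(\bw)$ has a limit $I_\infty(\bw)\in\mathcal{O}(\Omega)$, and
\begin{equation}\label{Eq:L_as_I}
 \cL_\fs=I_\infty(G_{s_1},\dots,G_{s_r}).
\end{equation}

\begin{defn}
Let $\mathcal{N}:=\ep\cA\cap(\sigma-1)\cA$. An \emph{alphabet} is a subset of $\ep\cA$ that maps bijectively onto a $\kb$-basis of $\ep\cA/\mathcal{N}$. Once an alphabet is chosen, a word is called \emph{reduced} if all its letters belong to it.
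\end{defn}

\begin{lem}\label{Lem:Span}
For any alphabet, $\cB_r$ is generated over $\cA$ by the $I(\bw)$ with $\bw$ reduced of length at most $r$.
\end{lem}

\begin{proof}
Let $\cB'_r$ be the module that they generate, and put $(\Sigma y)_d:=\sum_{j<d}y_j$. Since $I(\bw)=\Sigma(w_1I(\bw'))$, it suffices to prove that $\Sigma(\ep\cB_r')\subset\cB'_{r+1}$. We use induction on $r$.

Consider $\Sigma(G\,I(\bw))$, where $G\in\ep\cA$ and $\bw$ is reduced of length $r$. If $G$ is in the alphabet, there is nothing to prove. So we may assume that $G=\sigma F-F$ with $F\in\cA$, and then $\sigma F\in\cA$. If $r=0$, the sum is $F-F(P_0)$, which lies in $\cB_0'$ by Lemma~\ref{Lem:Recursion}~(4). If $r\geq1$, summation by parts and \eqref{Eq:I} give
\[
 \Sigma(G\,I(\bw))=F\,I(\bw)-\Sigma\bigl((\sigma F)\,w_1\,I(\bw')\bigr).
\]
The induction hypothesis applies to the last term.
\end{proof}

\subsection{A transcendence criterion}\label{Sec:Criterion}
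In this subsection $K\subset\kb$ is a finite extension of $k$, and $d$ runs over an infinite set of non-negative integers.

\begin{defn}
Let $\eta=(\eta_d)$ be a sequence in $\Ci^l$ whose maximum norm $\|\eta_d\|$ tends to $0$. Let $\cW\subset\Ci$ be a finite-dimensional $K$-subspace containing $1$. A sequence $y$ in $\Ci$ is \emph{$(\cW,\eta)$-expandable} if for every $M$ there is a polynomial $\tilde{y}=\sum_\mu\tilde{y}_\mu T^\mu$ in $l$ variables such that
\[
 \tilde{y}_\mu\in\cW^{1+|\mu|}\quad\text{and}\quad y_d=\tilde{y}(\eta_d)+O(\|\eta_d\|^M)\quad(d\to\infty).
\]
Here $|\mu|$ is the total degree of $T^\mu$.
\end{defn}

\begin{prop}\label{Prop:Criterion}
Let $\mathbf{y}=(\mathbf{y}_d)$ be a sequence in $K^n$ with $(\cW,\eta)$-expandable coordinates. Assume that there are $\gamma,\gamma'>0$ such that, for large $d$,
\[
 \log_q\|\eta_d\|\leq-\gamma q^{2d}\quad\text{and}\quad h(\mathbf{y}_d)\leq\gamma'q^{2d}.
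\]
Assume also that no non-zero polynomial over $K$ vanishes at $\mathbf{y}_d$ for all large $d$. Then
\[
 \trdeg_KK(\cW)\geq n-l.
\]
\end{prop}

\begin{proof}
Put $r:=\trdeg_KK(\cW)$. The algebra $K[\cW]$ has Krull dimension $r$, so $\dim_K\cW^N=O(N^r)$. Suppose that $n>r+l$.

Fix an integer $\kappa>\gamma'/\gamma$, let $L$ be a large integer, and put $M:=\kappa L$. Let $\tilde{\mathbf{y}}$ be a tuple of polynomials that approximates $\mathbf{y}$ to order $M$ as in the definition. If $Q$ is a polynomial over $K$ in $n$ variables of degree at most $L$, then the coefficient of $T^\mu$ in $Q(\tilde{\mathbf{y}})$ lies in $\cW^{L+|\mu|}$. Hence the vanishing of all the coefficients with $|\mu|<M$ amounts to at most
\[
 M^l\dim_K\cW^{L+M}=O(L^{l+r})
\]
linear conditions on $Q$ over $K$. There are at least $L^n/n!$ unknowns. So we can fix $L$ and a non-zero $Q$ that satisfies the conditions. Then $Q(\mathbf{y}_d)=O(\|\eta_d\|^M)$.

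By assumption, $Q(\mathbf{y}_d)\neq0$ for infinitely many $d$. For these $d$, \eqref{Eq:Height} gives
\[
 -\gamma'Lq^{2d}-h(Q)\leq\log_q|Q(\mathbf{y}_d)|\leq-\gamma\kappa Lq^{2d}+O(1).
\]
This is impossible for large $d$, since $\gamma\kappa>\gamma'$.
\end{proof}

We now check the analytic hypotheses for iterated sums. A finite set $\cT$ of words is called \emph{closed} if $\bw'\in\cT$ for every non-empty $\bw\in\cT$. For such a set, let $\cB_\cT\subset\cB$ be the $\kb$-algebra generated by $\ep$, $b$, $c$ and the $I(\bw)$ with $\bw\in\cT$. For $z_0\in\Omega$, put
\[
 \Lambda_\cT(z_0):=\{g(z_0),\Delta(z_0)\}\cup\{I_\infty(\bw)(z_0)\mid\bw\in\cT\}.
\]

\begin{lem}\label{Lem:Expansion}
Let $\cT$ be closed, let $x(z_0)\in\kb$, and let $y\in\cB_\cT$. If $K$ is large enough, then the sequence $(y_d(z_0))_d$ takes values in $K$, has height $O(q^{2d})$, and is $(\cW,(\ep_d(z_0))_d)$-expandable for some $\cW\subset K(\Lambda_\cT(z_0))$.
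\end{lem}

\begin{proof}
We evaluate everything at $z_0$. The assertions pass to polynomials, after replacing $\cW$ by a power of it. So it suffices to treat the generators of $\cB_\cT$. Let $K$ contain $x(z_0)$ and the coefficients of all the letters in $\cT$.

By \eqref{Eq:Plane}, $X_d$ and $Y_d$ are polynomials over $\mathbb{F}_p$ of total degree at most $q^{2d}$ in $\theta,X,Y$. So $X(P_d)$ and $Y(P_d)$ have height $O(q^{2d})$. The same holds for $\ep_d=\ep_0/\prod_{j<d}X(P_j)$, and then for $P_d$ by \eqref{Eq:Change}. The sum $I_d(\bw)$ is a polynomial of bounded degree in the coordinates of $P_0,\dots,P_{d-1}$, with coefficients in a fixed finite set. Its height is therefore $O(q^{2d})$ as well.

Let $u_1,\dots,u_n$ be the sequences $b-g$, $c-\Delta$ and $I(\bw)-I_\infty(\bw)$ $(\bw\in\cT)$. They tend to $0$. By \eqref{Eq:sigma} and \eqref{Eq:I},
\[
 \ep_{d+1}=\ep_d^2f_0(\ep_d,\mathbf{u}_d),\qquad u_{i,d+1}-u_{i,d}=\ep_df_i(\ep_d,\mathbf{u}_d),
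\]
where the $f_i$ are rational functions over $K(\Lambda_\cT(z_0))$. A power of $D$ is a common denominator, and $D$ takes the value $\Delta\neq0$ at the origin. So we can write $f_i=Q_i/(1-Q)$ with polynomials $Q_i$ and $Q$ such that $Q(0)=0$. Note that
\begin{equation}\label{Eq:Tail}
 u_{i,d}=-\sum_{j\geq0}\ep_{d+j}f_i(\ep_{d+j},\mathbf{u}_{d+j}),
\end{equation}
and that the sum of the terms with $j\geq j_0$ is $O(\ep_d^{2^{j_0}})$.

Let $\cV$ be the $K$-span of $1$, of $\Lambda_\cT(z_0)$, and of the coefficients of $Q$ and the $Q_i$. Let $R$ be the ring of sequences of the form $\sum_jr_j\ep^j$, a finite sum with $r_j\in\cV^{2j}$, where $\cV^0=K$. Put $R_M:=\ep\cV R+O(\ep^M)$. We claim that $u_i\in R_M$ for all $i$ and all $M\geq1$. This proves the lemma with $\cW=\cV^2$.

The case $M=1$ follows from \eqref{Eq:Tail}. Assume the claim for $M$. Since $\ep\cV^2R\subset R$, the sequence $Q(\ep,\mathbf{u})$ lies in $R+O(\ep^M)$, and it is $O(\ep)$. Also $Q_i(\ep,\mathbf{u})\in\cV R+O(\ep^M)$. Expanding the geometric series, we obtain
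\[
 \ep f_i(\ep,\mathbf{u})\in R_{M+1}\qquad(0\leq i\leq n).
\]
For $i=0$ this shows that $(\ep_{d+1})_d\in\ep R+O(\ep^{M+1})$. Hence the shift $d\mapsto d+1$ maps $R$ into $R+O(\ep^{M+1})$, and it maps $R_{M+1}$ into itself. Thus each term of \eqref{Eq:Tail} lies in $R_{M+1}$, and so does a sufficiently remote tail. This proves the claim for $M+1$.
\end{proof}

\subsection{Sequences attached to periods}\label{Sec:Periods}
From now on, $\rho$ denotes the shift $(y_d)\mapsto(y_{d+m})$ of $\cS_m$. Its fixed ring is $\kb$.

\begin{defn}
A $\rho$-stable subfield $\cF$ of $\cS_m$ is \emph{of linear type} if $\cF=\cF_0(U)$, where
\begin{itemize}
\item[(i)] $\cF_0\supset\kb$ is a $\rho$-stable subfield of $\cF$ with $\trdeg_{\kb}\cF_0\leq1$;
\item[(ii)] $U\ni1$ is a finite-dimensional $\cF_0$-subspace of $\cF$ with $\rho(U)\subset U$.
\end{itemize}
\end{defn}

\begin{lem}\label{Lem:Periods}
Let $(\Phi,\Psi)$ be a period pair, and put $n_0:=\trdeg_{\kb}\kb(\Psi(\theta))$. There are an integer $m\geq1$, a field $\cF\subset\cS_m$ of linear type, a finite extension $K$ of $k$, and $\varpi\in K$ with $0<|\varpi|<1$, such that $\cF$ contains $n_0+1$ sequences with the following properties.
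\begin{enumerate}
\item They are algebraically independent over $\kb$.
\item They take values in $K$ and have height $O(q^{2d})$.
\item They are $(\cW,(\varpi^{q^{2d}})_d)$-expandable, where $\cW$ is spanned by $1$ and the entries of $\Psi(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Krasner's lemma and the equality $k_\infty^{1/p}=k_\infty(\theta^{1/p})$, there is a finite extension $K$ of $k$ that contains the coefficients of $\Phi$ and whose closure in $\Ci$ contains those of $\Psi$. Write this closure as $\mathbb{F}_{q^m}((\varpi))$ with $\varpi\in K$. We may assume that $\mathbb{F}_{q^m}\subset K$. In what follows, $d$ runs over the multiples of $m$, and $\varpi_d:=\varpi^{q^{2d}}$.

For $\xi=\sum_i\xi_i\varpi^i$ with $\xi_i\in\mathbb{F}_{q^m}$, put $\xi(Z):=\sum_i\xi_iZ^i$. Then $\xi^{q^{2d}}=\xi(\varpi_d)$. Replace each coefficient $\xi$ of $\Psi$ by $\xi(Z)$, and replace $t$ by $\theta$. Since $\Psi$ is entire, this gives a matrix $\Psi_*$ over $K((Z))$ that converges for $0<|Z|<1$ and satisfies $\Psi^{(2d)}(\theta)=\Psi_*(\varpi_d)$. From $\Psi=\Phi^{(1)}\Psi^{(1)}$ we get
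\begin{equation}\label{Eq:Psi}
 \Psi(\theta)=B_d\,\Psi_*(\varpi_d),\qquad B_d:=\bigl(\Phi^{(1)}\Phi^{(2)}\cdots\Phi^{(2d)}\bigr)\big|_{t=\theta}.
\end{equation}
The matrix $B_d$ is invertible by \eqref{Eq:Period_Pair}. Its entries lie in $K$ and have height $O(q^{2d})$, because the height of a product of matrices is at most the sum of their heights. The matrix $\Psi(\theta)$ is invertible too. Otherwise, by \eqref{Eq:Psi}, the non-zero entire function $\det\Psi$ would vanish on the infinite bounded set of points $\theta^{1/q^{2d}}$.

A non-zero Laurent series over $\Ci$ that converges on a punctured disc around $0$ has no zeros near $0$. So evaluation at $(\varpi_d)_d$ embeds the field of such series in the ring of germs of sequences. Inside this field, let $\cF_0$ be generated over $\kb$ by the $\xi(Z)$ with $\xi\in K$. Let $U$ be the $\cF_0$-span of $1$ and the entries of $B=\Psi(\theta)\Psi_*^{-1}$, and put $\cF:=\cF_0(U)$. The generators take algebraic values, so $\cF\subset\cS_m$. The field $\cF_0$ has transcendence degree one over $\kb$, and $\rho$ raises each $\xi(Z)$ to the power $q^{2m}$. Moreover,
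\[
 B_{d+m}=B_d\cdot\bigl(\Phi^{(2d+1)}\cdots\Phi^{(2d+2m)}\bigr)\big|_{t=\theta},
\]
and the second factor is a matrix over $\cF_0$. Hence $\cF$ is of linear type.

Truncate $\Psi_*$ to a matrix $\Psi_0$ over $K[Z^{\pm1}]$ such that $\Psi_*^{-1}\Psi_0=1+O(Z)$. Consider
\[
 B_d\Psi_0(\varpi_d)=\Psi(\theta)\cdot(\Psi_*^{-1}\Psi_0)(\varpi_d).
\]
The left side shows that the entries of this sequence lie in $\cF$ and satisfy (2). The right side shows that they satisfy (3) and tend to the entries of $\Psi(\theta)$. Take $n_0$ entries whose limits are algebraically independent, together with $(\varpi_d)_d$. Given a non-trivial relation among them, we could divide it by a power of $\varpi_d$ and let $d\to\infty$ to get a non-trivial relation among the limits. This proves (1).
\end{proof}

\section{The main result and applications}\label{Sec:Main}
Throughout this section, we fix $z_0\in\Omega$ such that $x_0:=x(z_0)$ lies in $\kb$.

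\subsection{Main Theorem}
Evaluation at $z_0$ and restriction to the multiples of $m$ define a homomorphism $\cB\to\cS_m$. We first show that it creates no new relations, even over a field of linear type.

\begin{prop}\label{Prop:Sequences}
Fix an alphabet, and let $\cF\subset\cS_m$ be of linear type. Then the images in $\cS_m$ of the elements
\[
 \ep^{i_1}b^{i_2}c^{i_3}I(\bw)\qquad(i_1,i_2,i_3\geq0,\ \bw\text{ reduced})
\]
are linearly independent over $\cF$. Consequently, these elements form a $\kb$-basis of $\cB$, and $\cF\otimes_{\kb}\cB\to\cS_m$ is injective.
\end{prop}

\begin{proof}
The last sentence follows from the first assertion and Lemma~\ref{Lem:Span}. Put
\[
 R:=\cF[\ep,X,Y][X_0^{-1},X_1^{-1},\dots].
\]
By Lemma~\ref{Lem:Recursion}, evaluation at the points $P_d(z_0)$ gives a homomorphism $R\to\cS_m$ that commutes with $\rho$. It sends $\ep$ and all the $Y_j$ to units.

\emph{Step 1: the map is injective on $\cF[X,Y]$.} Let $\cF'$ be one of the fields $\kb\subset\cF_0\subset\cF$, and let $\fa$ be the kernel on $\cF'[X,Y]$. It is a proper radical ideal, and it is $\rho$-stable. Suppose that $\fa\neq0$. By Lemma~\ref{Lem:Ideal}, its greatest common divisor $Q_0$ maps to a unit of $\cS_m$. Then $Q_0^{-1}\fa\subset\fa$, so $Q_0$ is constant. Hence $\fa$ is a finite intersection of maximal ideals, and it contains a non-zero polynomial $Q$ in $Y$ alone. We rule this out for the three fields in turn.

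For $\cF'=\kb$, it contradicts $|Y(P_d)|=|c_d|\,|\ep_d|^{1-q^2}\to\infty$.

In the other two cases, let $\cF''$ be the preceding field of the chain. We already know that $\fa\cap\cF''[X,Y]=0$. So one of the maximal ideals containing $\fa$ meets $\cF''[X,Y]$ trivially. Its residue field $\mathbb{K}$ is a finite extension of $\cF'$ that contains the rational function field $\cF''(X,Y)$. For $\cF'=\cF_0$, this contradicts $\trdeg_{\kb}\cF_0\leq1$.

For $\cF'=\cF$, extend the $Y$-adic valuation of $\cF_0(X,Y)$ to a valuation $\nu$ of $\mathbb{K}$. After clearing denominators, the coefficients of $Q$ lie in $U^N$ for some $N$. This space is $\rho$-stable and finite-dimensional over $\cF_0$. Non-zero elements with distinct valuations are linearly independent over $\cF_0$, so $\nu$ takes finitely many values on $U^N$. For each $j$ we have $\rho^jQ\in\fa$, that is, $Q^{\rho^j}(Y_{mj})=0$ in $\mathbb{K}$. Two non-zero terms of this sum must have the same valuation. Hence some positive integer multiple of $\nu(Y_{mj})=q^{mj}\nu(Y)$ lies in a finite set independent of $j$. This is impossible for large $j$.

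\emph{Step 2: the map is injective on $R$.} The kernel generates a $\rho$-stable ideal of $\cF(X,Y)[\ep]$. By Step 1, this ideal contains no $\ep^n$ with $n\geq0$. Suppose that it is non-zero, and let $H$ be its monic generator, of degree $n$. Then $\rho H$ has degree $n$ and leading coefficient $\Pi^{-n}$, so $\rho H=\Pi^{-n}H$. Thus $H/\ep^n$ is fixed by $\rho$. Proposition~\ref{Prop:Difference} gives $H=\ep^n$, a contradiction.

\emph{Step 3: the reduced $I(\bw)$ are linearly independent over $R$.} We have
\begin{equation}\label{Eq:Shift}
 \rho I(w_1,\dots,w_r)=\sum_{i=0}^rN(w_1,\dots,w_i)\,I(w_{i+1},\dots,w_r),
\end{equation}
where $N(\emptyset):=1$ and
\[
 N(w_1,\dots,w_i):=\sum_{m>j_1>\dots>j_i\geq0}(\sigma^{j_1}w_1)\cdots(\sigma^{j_i}w_i)\in R.
\]
Consider the vector space over $\cF(\ep,X,Y)$ with a basis of symbols $[\bw]$ indexed by the reduced words. Let $\rho$ act on it semilinearly by the formula \eqref{Eq:Shift}. The $R$-linear relations among the $I(\bw)$ in $\cS_m$ span a $\rho$-stable subspace $\mathcal{M}$. By Step 2, it does not contain $[\emptyset]$.

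Suppose that $\mathcal{M}\neq0$. Choose $0\neq\xi=\sum F_\bw[\bw]\in\mathcal{M}$ such that the maximal length $r$ of its words is as small as possible and, subject to this, the number of its words of length $r$ is as small as possible. Then $r\geq1$. We scale $\xi$ so that $F_{\bw_0}=1$ for some $\bw_0$ of length $r$. By minimality, $\rho\xi-\xi=0$. So the $F_\bw$ of length $r$ are fixed by $\rho$, and they lie in $\kb$ by Proposition~\ref{Prop:Difference}. Now put $\mathbf{v}:=\bw_0'$. The coefficient of $[\mathbf{v}]$ in $\rho\xi-\xi$ gives
\[
 \rho F_{\mathbf{v}}-F_{\mathbf{v}}=G+\sigma G+\dots+\sigma^{m-1}G,\qquad G:=-\sum_wF_{(w,\mathbf{v})}\,w,
\]
where $w$ runs over the alphabet. Proposition~\ref{Prop:Difference} shows that $G\in\mathcal{N}$. But $G$ is a non-trivial $\kb$-linear combination of letters of the alphabet, a contradiction.

Since $\cF[\ep,b,c]\subset R$ by \eqref{Eq:Change}, the proposition follows.
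\end{proof}

Next we pass to the limit. Only one degree of transcendence is lost.

\begin{prop}\label{Prop:Lower_Bound}
Let $\cT$ be a closed set of words. If $\cB_\cT$ contains $n+1$ elements that are algebraically independent over $\kb$, then
\[
 \trdeg_{\cP}\cP(\Lambda_\cT(z_0))\geq n.
\]
\end{prop}

\begin{proof}
Suppose not. The algebraic dependences that witness this involve finitely many elements of $\cP$, and block diagonal sums of period pairs are period pairs. So there is one period pair $(\Phi,\Psi)$ such that $\Lambda_\cT(z_0)$ has transcendence degree less than $n$ over $\kb(\Psi(\theta))$. Apply Lemma~\ref{Lem:Periods} to this pair. In its notation,
\begin{equation}\label{Eq:Small}
 \trdeg_{\kb}\kb\bigl(\Psi(\theta),\Lambda_\cT(z_0)\bigr)<n_0+n.
\end{equation}

Consider the $n_0+1$ sequences in $\cF$ given by that lemma, together with the images in $\cS_m$ of the $n+1$ given elements of $\cB_\cT$. By Proposition~\ref{Prop:Sequences}, these $n_0+n+2$ sequences are algebraically independent over $\kb$. Enlarge $K$ so that Lemma~\ref{Lem:Expansion} applies. Then all of them take values in $K$, have height $O(q^{2d})$, and are $(\cW,\eta)$-expandable for
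\[
 \eta_d=\bigl(\varpi^{q^{2d}},\ep_d(z_0)\bigr)\quad\text{and some}\quad\cW\subset K\bigl(\Psi(\theta),\Lambda_\cT(z_0)\bigr).
\]
By Lemma~\ref{Lem:Recursion}~(3), Proposition~\ref{Prop:Criterion} applies with $l=2$. It gives $\trdeg_KK(\cW)\geq n_0+n$, contrary to \eqref{Eq:Small}.
\end{proof}

\begin{thm}\label{Thm:Main}
Evaluation at $z_0$ is injective on the $\cP$-subalgebra of $\mathcal{O}(\Omega)$ generated by all the functions $\cL_\fs$.
\end{thm}

\begin{proof}
By \eqref{Eq:L_as_I}, any finite set of functions $\cL_\fs$ lies in the algebra
\[
 \mathcal{D}:=\cP\bigl[g,\Delta,\,I_\infty(\bw)\ (\bw\in\cT)\bigr]\subset\mathcal{O}(\Omega)
\]
for some closed set $\cT$. This is a finitely generated domain over $\cP$. Let $n$ be its dimension. Among the displayed generators, choose $f_1,\dots,f_n$ that are algebraically independent over $\cP$. They are the limits of elements $y_1,\dots,y_n$ of $\cB_\cT$.

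We claim that $\ep,y_1,\dots,y_n$ are algebraically independent over $\kb$. Suppose that $Q(\ep,y_1,\dots,y_n)=0$ with $Q\neq0$. The functions $\ep_d$ have no zeros on $\Omega$, so we may assume that $Q$ is not divisible by its first variable. Letting $d\to\infty$, we get the non-trivial relation $Q(0,f_1,\dots,f_n)=0$. This proves the claim.

By Proposition~\ref{Prop:Lower_Bound}, the image $\cP[\Lambda_\cT(z_0)]$ of $\mathcal{D}$ has dimension at least $n$. A quotient of $\mathcal{D}$ by a non-zero ideal has dimension less than $n$. Hence evaluation at $z_0$ is injective on $\mathcal{D}$.
\end{proof}

\subsection{Some applications}
We begin with transcendence and linear independence. We use Thakur's theorem \cite{Th09} that $\zeta_A(\fs)\neq0$ for every index $\fs$.

\begin{cor}\label{Cor:Transcendence}
Every $\cL(\fs;x_0)$ is transcendental over $\cP$. Moreover, $1$ and the values $\cL(\fs;x_0)$ with all entries of $\fs$ at most $q$ are linearly independent over $\cP$.
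\end{cor}

\begin{proof}
The field $\cP$ is algebraically closed. By Theorem~\ref{Thm:Main}, the first assertion therefore follows once we know that $\cL_\fs$ is not constant. Take $\lambda\in\mathbb{F}_{q^2}\setminus\Fq$, and put $z_j:=\lambda\theta^{-j}$ for $j\geq1$. Then $|z_j|_{\mathrm{i}}=|z_j|$ and $|x(z_j)|=|\tilde{\pi}z_j|$. By \eqref{Eq:Bound}, the ratio $x(z_j)/C_a(x(z_j))$ has absolute value at most $1/|a|$, and it tends to $1/a$ as $j\to\infty$. Hence
\[
 x(z_j)^{\wt(\fs)}\cL_\fs(z_j)\longrightarrow\zeta_A(\fs)\neq0
\]
(compare \cite{Ts26}). So $\cL_\fs$ is unbounded.

For the second assertion, it is again enough to treat the functions. Let $|x|>q^{1/(q-1)}$. Then $|C_a(x)|=|x|^{q^{\deg a}}$, and the product defining $e_d$ gives
\[
 |\ep_d|=|x|^{-N_d},\qquad N_d:=q^d+\sum_{j<d}(q-1)q^j(q^d-q^j)=\frac{q^{2d+1}+1}{q+1}.
\]
If all $s_i\leq q$, then $G_{s_i}=\ep^{s_i}$, and the term with $d_i=r-i$ dominates the sum \eqref{Eq:L_as_I}. Thus
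\[
 |\cL(\fs;x)|=|x|^{-(s_1N_{r-1}+\dots+s_rN_0)}.
\]
From $N_0=1$ and $N_{d+1}=q^2N_d-(q-1)$ we get $q(N_0+\dots+N_d)<N_{d+1}$ by induction. So distinct indices give distinct non-zero exponents, and the functions are linearly independent together with $1$.
\end{proof}

In depth one we can list all the relations.

\begin{cor}\label{Cor:Depth_One}
The values $\cL(q-1;x_0)$, $\cL(q^2-1;x_0)$ and $\cL(s;x_0)$, where $p\nmid s$ and $(q-1)\nmid s$, are algebraically independent over $\cP$. Every $\cL(s;x_0)$ is a polynomial in them over $k$. In particular, for $n\geq q^2-1$,
\[
 \trdeg_{\cP}\cP\bigl(\cL(1;x_0),\dots,\cL(n;x_0)\bigr)
 =n-\Bigl\lfloor\frac{n}{p}\Bigr\rfloor-\Bigl\lfloor\frac{n}{q-1}\Bigr\rfloor+\Bigl\lfloor\frac{n}{p(q-1)}\Bigr\rfloor+2.
\]
\end{cor}

\begin{proof}
Write $e_\infty=\sum_i\alpha_i\tau^i$. Its logarithmic derivative and the limit of \eqref{Eq:alpha} give
\[
 \frac{T}{e_\infty(T)}=1+\sum_{(q-1)\mid s}\cL_sT^s,\qquad
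 (\theta^{q^i}-\theta)\alpha_i=g\alpha_{i-1}^q+\Delta\alpha_{i-2}^{q^2}-\alpha_{i-1}.
\]
Hence $k[\cL_{q-1},\cL_{q^2-1}]=k[\alpha_1,\alpha_2]=k[g,\Delta]$, and this ring contains $\cL_s$ whenever $(q-1)\mid s$. We also have $\cL_{ps}=\cL_s^p$. It remains to prove the independence.

Let $S$ be the set of positive integers not divisible by $q-1$. We claim that the $G_s$ with $s\in S$ are linearly independent modulo $\mathcal{N}$. Suppose that $\sum_{s\in S}\lambda_sG_s=\sigma F-F$ with $\lambda_s\in\kb$ and $F\in\cA$. The substitutions $\ep\mapsto\lambda\ep$ $(\lambda\in\Fq^\times)$ commute with $\sigma$. By Lemma~\ref{Lem:Recursion}~(2), we may therefore discard the part of $F$ that is invariant under them. Then $F$ and $\sigma F$ lie in $\ep\cA$. So $F(P_0)=0$ by Lemma~\ref{Lem:Recursion}~(4), and $F(P_d)\to0$. Summing over $d$, we get $\sum_s\lambda_s\cL_s=0$ on $\Omega$. Since $|\cL(s;x)|=|x|^{-s}$ for $|x|>q^{1/(q-1)}$, all the $\lambda_s$ vanish. This proves the claim.

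Choose an alphabet that contains the $G_s$ with $s\in S$. We have $I(G_{ps})=I(G_s)^p$. Writing exponents in base $p$, we see that the monomials in the $I(G_s)$ with $s\in S$ and $p\nmid s$ correspond bijectively to the finite products
\[
 \prod_{s\in S}I(G_s)^{n_s}\qquad(0\leq n_s<p).
\]
Put $r:=\sum_sn_s$. Modulo $\cB_{r-1}$, such a product equals $\prod_sn_s!$ times the sum of the $I(\bw)$ over all words of length $r$ that contain each $G_s$ exactly $n_s$ times. The factor $\prod_sn_s!$ is non-zero, and different products involve disjoint sets of words. By Lemma~\ref{Lem:Span} and Proposition~\ref{Prop:Sequences} (with $\cF=\kb$), the products are linearly independent over $\cA$.

Thus, for distinct $s_1,\dots,s_j\in S$ prime to $p$, the $j+3$ elements $\ep$, $b$, $c$, $I(G_{s_1}),\dots,I(G_{s_j})$ are algebraically independent over $\kb$. Apply Proposition~\ref{Prop:Lower_Bound} to $\cT=\{\emptyset,(G_{s_1}),\dots,(G_{s_j})\}$. It shows that the $j+2$ values $g(z_0)$, $\Delta(z_0)$, $\cL(s_1;x_0),\dots,\cL(s_j;x_0)$ are algebraically independent over $\cP$.
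\end{proof}

We turn to the multiple Eisenstein series $E(\fs;z)$ of rank two. By \cite[Prop.~2.3]{CCHT25} they have the following expansion, which the reader may take as a definition:
\begin{equation}\label{Eq:Eisenstein}
 E(\fs;z)=\sum_{i=0}^r\zeta_A(s_{i+1},\dots,s_r)
 \sum_{\substack{a_1,\dots,a_i\in A_+\\ \deg a_1>\dots>\deg a_i}}\ \prod_{j=1}^i\ \sum_{a'\in A}\frac{1}{(a_jz+a')^{s_j}}.
\end{equation}
Here $\zeta_A(\emptyset):=1$, and the term with $i=0$ is $\zeta_A(\fs)$.

\begin{cor}\label{Cor:Eisenstein}
Every algebraic relation over $\cP$ among the values $E(\fs;z_0)$ holds identically on $\Omega$. Each $E(\fs;z_0)$ is transcendental over $\cP$.
\end{cor}

\begin{proof}
The sum $\sum_{a'}(az+a')^{-s}$ is $\tilde{\pi}^s$ times the $s$-th Goss polynomial of $\tilde{\pi}A$ evaluated at $1/C_a(x(z))$. This polynomial has coefficients in $k$ and no constant term (see \cite[\S3]{Ge88}). So $E(\fs;\cdot)$ is a $\cP$-linear combination of $1$ and multiple Lambert series, and Theorem~\ref{Thm:Main} gives the first assertion.

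Let $z_j$ be as in the proof of Corollary~\ref{Cor:Transcendence}. Then $z_j^s\sum_{a'}(az_j+a')^{-s}$ has absolute value at most $|a|^{-s}$ and tends to $a^{-s}$. By \eqref{Eq:Eisenstein}, we get $z_j^{\wt(\fs)}E(\fs;z_j)\to\zeta_A(\fs)\neq0$. So $E(\fs;\cdot)$ is not constant, and the second assertion follows from the first.
\end{proof}

\begin{eg}
Let $q>2$. Since $|C_\theta(1)|=q>q^{1/(q-1)}$, we have $1\in x(\Omega)$. The polynomials $C_a(1)\in A$ are the analogues of the Mersenne numbers $2^n-1$. By Corollary~\ref{Cor:Transcendence}, the analogue
\[
 \sum_{a\in A_+}\frac{1}{C_a(1)}\in k_\infty
\]
of the Erd\H{o}s--Borwein constant is transcendental over $k$, and even over the field of all periods. Now let $q=3$, and put $\beta_s:=\sum_{a\in A_+}C_a(1)^{-s}$. Then
\[
 \beta_3=\beta_1^3,\qquad\beta_4=\beta_2^2,\qquad\beta_6=\beta_2^3,
\]
while $\tilde{\pi},\beta_1,\beta_2,\beta_5,\beta_7,\beta_8$ are algebraically independent over $\kb$.
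\end{eg}

\begin{rem}
The algebraic independence of $g(z_0)$ and $\Delta(z_0)$ over $\kb$, which is contained in Corollary~\ref{Cor:Depth_One}, is one of the predictions of the analogue of Nesterenko's theorem discussed by Pellarin in \cite{Pe14}. That statement concerns quasi-modular forms at arbitrary points of $\Omega$, and it says nothing about the other series considered here. In the opposite direction, our proof uses heights, and it gives no information when $x(z_0)$ is transcendental. We also note that Theorem~\ref{Thm:Main} identifies the relations among values with the relations among functions in every depth, but that we have listed the latter only in depth one.
\end{rem}

\end{document}
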